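\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that the Gerards--Schrijver conjecture\\ on the Edmonds--Johnson property is false}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gerards and Schrijver conjectured that two excluded minors characterize the Edmonds--Johnson property among totally
half-modular matrices. Del Pia recently refuted this with a $5\times6$ matrix. We give a short proof of his theorem
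that needs only linear programming duality and textbook facts on total unimodularity. Halving the two even columns
of his matrix and appending their sum produces a totally unimodular matrix. This gives total half-modularity at once,
and it leads to a block form that every minor inherits and that neither conjectured obstruction admits. We also
shorten the proof that the counterexample is minor-minimal, using the planarity of the proper minors of $K_{3,3}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P\subseteq\R^n$ be a rational polyhedron, and let $P_I$ be its \emph{integer hull}, the convex hull of
$P\cap\Z^n$. If $w$ is an integral row vector and $wx\le\delta$ holds on $P$, then the \emph{Chv\'atal--Gomory cut}
$wx\le\lfloor\delta\rfloor$ holds on $P_I$~\cite{Gom58,Chv73}. Imposing all such cuts on $P$ yields its
\emph{Chv\'atal closure} $P'$. An integral matrix $A$ has the \emph{Edmonds--Johnson property}, or \emph{EJ
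property}~\cite{GerSch86}, if $P'=P_I$ whenever $P$ is one of the polytopes
\[
P(A;b,c,l,u):=\{x\in\R^n:\ b\le Ax\le c,\ l\le x\le u\},\qquad b,c,l,u\text{ integral}.
\]

The name comes from the first of the following two theorems. The second is due to Del Pia and Zambelli, and builds on
work of Conforti, Gerards and Zambelli~\cite{CGZ07}. We abbreviate ``totally unimodular'' to \emph{TU}.
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} An integral matrix has the EJ property if the absolute values of the entries of each column sum to at
most $2$~\cite{EJ73}.
\item\label{E2} Doubling some columns of a TU matrix with two nonzero entries in each row gives a matrix with the EJ
property~\cite[Corollary~2]{DZ09}.
\end{enumerate}
Other classes were found by Gerards and Schrijver~\cite{GerSch86}, by Appa, Kotnyek, Papalamprou and
Pitsoulis~\cite{AKPP07}, and by Del Pia, Musitelli and Zambelli~\cite{DMZ18}. Their common setting is that of
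\emph{totally half-modular} (\emph{THM}) matrices: integral matrices all of whose nonsingular square submatrices have
half-integral inverses (see~\cite{AK04}).

Call a row or column \emph{even} if all its entries are even. The \emph{minors} of a matrix are the matrices that can be
reached from it by repeating these steps:
\begin{enumerate}[label=(\roman*)]
\item delete, permute or negate rows or columns;
\item halve an even row;
\item pivot on an entry $1$, which turns
$\begin{pmatrix}1&\beta\\ \alpha&D\end{pmatrix}$ into $\begin{pmatrix}-1&\beta\\ \alpha&D-\alpha\beta\end{pmatrix}$.
\end{enumerate}
The minor is \emph{proper} if at least one row or column is deleted. The EJ property passes to
minors~\cite[Theorem~2.1]{DP09}, and it fails for the THM matrices
\[
A_3:=\begin{pmatrix}1&2&0\\1&2&2\\1&0&2\end{pmatrix},\qquad
A_4:=\begin{pmatrix}2&1&1&0\\2&1&0&1\\2&0&1&1\end{pmatrix}.
\]
The following conjecture is recorded in~\cite{DP09,DMZ18}, and special cases of it are proved in~\cite{GerSch86,DMZ18}.

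\begin{conjecture}[Gerards--Schrijver]\label{conj:GS}
The THM matrices with the EJ property are exactly those that have neither $A_3$ nor $A_4$ as a minor.
\end{conjecture}

\subsection*{The counterexample}

Del Pia~\cite{DP26} settled the conjecture with the matrix
\[
A_6:=\begin{pmatrix}
0&0&1&-1&0&0\\
0&1&1&0&2&0\\
0&1&0&1&0&2\\
1&0&1&0&2&0\\
1&0&0&1&0&2
\end{pmatrix}.
\]
Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}[Del Pia~\cite{DP26}]\label{thm:main}
The matrix $A_6$ is THM, the EJ property fails for it, and neither $A_3$ nor $A_4$ is among its minors.
\end{theorem}

\begin{corollary}\label{cor:false}
The Gerards--Schrijver conjecture does not hold.
\end{corollary}

We also reprove his second theorem, which is not needed for the first.

\begin{theorem}[Del Pia~\cite{DP26}]\label{thm:minimal}
All proper minors of $A_6$ have the EJ property.
\end{theorem}

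\subsection*{Proof ideas}

The only earlier proof that we know of is the one in~\cite{DP26}. We assume none of its results, but we reuse several
of its ideas, as indicated below.

\paragraph{Total half-modularity (Section~\ref{sec:THM}).} Write $A_6=(U\ \ 2p\ \ 2q)$, where $p$ and $q$ are columns.
Our starting point is that $(U\ \ p\ \ q\ \ p+q)$ is the transpose of a network matrix, and hence TU. Its graph is the
graph $G_6$ of~\cite{DP26} with one vertex split in two. Doubling columns of a TU matrix always gives a THM matrix.

\paragraph{Failure of the EJ property (Section~\ref{sec:notEJ}).} We use Del Pia's fractional point and his parity
argument that puts it outside $P_I$. To place it in $P'$, he describes $P'$ by $\{0,\frac12\}$-cuts,
following~\cite{AK04}, and examines the slacks and the normals modulo $2$. We observe that, for a THM matrix without
even rows, \emph{every} interior point of $P$ in $\frac13\Z^n$ belongs to $P'$.

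\paragraph{Minors (Section~\ref{sec:nominor}).} This is the main simplification. The argument in~\cite{DP26} follows a
weighted graph through the minor operations with the help of a rational and a binary matroid. It shows that the matroid
of $A_4$ is not graphic, determines the weighted graphs that encode $A_3$, and analyzes the possible branch sets. We work
on the matrix itself. The column $p+q$ gives a block form that each operation preserves, and $A_3$ and $A_4$ are each
excluded by one determinant.

\paragraph{Minimality (Section~\ref{sec:minimal}).} As in~\cite{DP26}, we delete or contract one edge of $G_6$ and
reduce to \ref{E1} or \ref{E2}, and the reduction to \ref{E2} is Del Pia's. With the split vertex, his nine cases become
three. In particular, a single planarity argument replaces his four auxiliary graphs and their spanning trees.

Section~\ref{sec:remarks} gives two more examples for the lemma of Section~\ref{sec:notEJ} and a question.

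\section{Total half-modularity}\label{sec:THM}

This section derives $A_6$ from a TU matrix. We use two classical facts~\cite[Sections~19.3 and~19.4]{Sch86}. First,
operations (i) and (iii) preserve total unimodularity. Second, network matrices are TU. Explicitly, let $T$ be a spanning
tree of a digraph. For each arc $e\notin T$, form the row indexed by $T$ that has $1$ on the forward arcs and $-1$ on the
backward arcs of the path in $T$ from the tail of $e$ to its head, and $0$ elsewhere. These rows form a TU matrix.

\begin{lemma}\label{lem:network}
Write $A_6=(U\ \ 2p\ \ 2q)$, where $U$ has four columns. Then $N:=(U\ \ p\ \ q\ \ p+q)$ is TU.
\end{lemma}

\begin{proof}
Label the rows and columns of $N$ by the arcs of the digraph $G$ in Figure~\ref{fig:G}:
\[
\begin{array}{c|cccc|ccc}
 &r_1s_3&r_2s_3&t_3t_1&t_3t_2&t_1s_1&t_2s_2&s_3t_3\\ \hline
t_2t_1&0&0&1&-1&0&0&0\\
r_2s_1&0&1&1&0&1&0&1\\
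r_2s_2&0&1&0&1&0&1&1\\
r_1s_1&1&0&1&0&1&0&1\\
r_1s_2&1&0&0&1&0&1&1
\end{array}
\]
The column labels form a spanning tree. The first row records its path $t_2,t_3,t_1$, and the row $r_is_j$ records its
path $r_i,s_3,t_3,t_j,s_j$.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.9,>=stealth,
  v/.style={circle,draw,fill=white,inner sep=1pt,minimum size=17pt,font=\small},
  tr/.style={->,line width=1.4pt}]
  \node[v] (r1) at (0,1) {$r_1$};
  \node[v] (r2) at (0,-1) {$r_2$};
  \node[v] (s1) at (3,1.6) {$s_1$};
  \node[v] (s3) at (3,0) {$s_3$};
  \node[v] (s2) at (3,-1.6) {$s_2$};
  \node[v] (t3) at (5.2,0) {$t_3$};
  \node[v] (t1) at (7,1.6) {$t_1$};
  \node[v] (t2) at (7,-1.6) {$t_2$};
  \draw[tr] (r1) -- (s3); \draw[tr] (r2) -- (s3);
  \draw[tr] (t3) -- (t1); \draw[tr] (t3) -- (t2);
  \draw[tr,dashed] (t1) -- (s1); \draw[tr,dashed] (t2) -- (s2); \draw[tr,dashed] (s3) -- (t3);
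  \draw[->] (t2) -- (t1);
  \draw[->] (r1) -- (s1); \draw[->] (r1) -- (s2);
  \draw[->] (r2) -- (s1); \draw[->] (r2) -- (s2);
\end{tikzpicture}
\caption{The digraph $G$ is $K_{3,3}$ with one vertex replaced by a triangle. The seven thick arcs form the spanning
tree, and the three dashed ones among them label the columns $p$, $q$ and $p+q$.}
\label{fig:G}
\end{figure}

\begin{proposition}\label{prop:THM}
$A_6$ is totally half-modular.
\end{proposition}

\begin{proof}
A nonsingular square submatrix of $A_6$ equals $S\Delta$, where $S$ is a submatrix of $N$ and $\Delta$ is diagonal with
diagonal entries in $\{1,2\}$. Since $S^{-1}$ is integral, $\Delta^{-1}S^{-1}$ is half-integral.
\end{proof}

\section{Failure of the EJ property}\label{sec:notEJ}

We give a sufficient condition for membership in the Chv\'atal closure and apply it to $A_6$. The condition is a variant
of~\cite[Lemma~3.2]{DP26}, and the use of half-integral multipliers goes back to~\cite{GerSch86,AK04}.

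\begin{lemma}\label{lem:third}
Let $A$ be a THM matrix with no even row, and let $P=P(A;b,c,l,u)$ for integral $b,c,l,u$. If $z\in\frac13\Z^n$
satisfies all the defining inequalities of $P$ strictly, then $z\in P'$.
\end{lemma}

\begin{proof}
Let $w$ be integral and $\delta:=\max\{wx:x\in P\}$. An optimal basis of this linear program is a subsystem $Sx\le h$
with $S$ square and nonsingular, $\lambda:=wS^{-1}\ge0$ and $\lambda h=\delta$. Up to permutations and signs,
\[
S=\begin{pmatrix}R&Q\\0&I\end{pmatrix},\qquad S^{-1}=\begin{pmatrix}R^{-1}&-R^{-1}Q\\0&I\end{pmatrix},
\]
where $R$ is a square, possibly empty, submatrix of $A$. Hence $2\lambda$ and $2\delta$ are integral.

Suppose that $\lfloor\delta\rfloor<wz$. Since $wz\le\delta$ and $3wz$ is an integer, we must have
$\delta=\lfloor\delta\rfloor+\frac12$ and $wz=\lfloor\delta\rfloor+\frac13$. Therefore
\[
1=6(\delta-wz)=(2\lambda)(3h-3Sz).
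\]
The entries of $2\lambda$ are nonnegative integers and those of $3h-3Sz$ are positive integers, so $2\lambda$ is a unit
vector. Then $2w=2\lambda S$ is an even row of $S$, and $S$ has no such row.
\end{proof}

\begin{proposition}\label{prop:notEJ}
The EJ property fails for $A_6$.
\end{proposition}

\begin{proof}
Let $z:=\frac13(2,1,2,1,2,1)^\top$, so that $A_6z=\frac13(1,7,4,8,5)^\top$. Round both vectors down and up to define
\[
P:=\{x\in[0,1]^6:\ (0,2,1,2,1)^\top\le A_6x\le(1,3,2,3,2)^\top\}.
\]
Proposition~\ref{prop:THM} and Lemma~\ref{lem:third} give $z\in P'$. If $z\in P_I$, then, since $z_1>z_2$, some integral
$x\in P$ has $x_1=1$ and $x_2=0$. Rows 2 and 4 force $x_3+2x_5=2$, so $x_3=0$. Rows 3 and 5 force $x_4+2x_6=1$, so
$x_4=1$. But row 1 requires $x_3\ge x_4$. Hence $z\notin P_I$.
\end{proof}

\section{No minor equal to \texorpdfstring{$A_3$}{A3} or \texorpdfstring{$A_4$}{A4}}\label{sec:nominor}

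We now relax the conclusion of Lemma~\ref{lem:network} to a property that passes to minors. Call an integral matrix
\emph{tame} if its rows and columns can be ordered so that it reads
\[
\begin{pmatrix}U&V\\0&W\end{pmatrix},
\]
where $V$ and $W$ have at most two columns, and there are vectors $p,q$ such that
\[
(U\ \ p\ \ q\ \ p+q)\text{ is TU}\qquad\text{and}\qquad\text{every column of $V$ lies in }2\Z p+2\Z q.
\]
Blocks may be empty, and the entries of $W$ are arbitrary integers. We speak of \emph{upper} and \emph{lower} rows and
of \emph{left} and \emph{right} columns.

\begin{lemma}\label{lem:tame}
Minors of tame matrices are tame.
\end{lemma}

\begin{proof}
For (i), keep the same blocks, and whenever an upper row is deleted, moved or negated, do the same to its entries in $p$
and $q$.

For (ii), halving a lower row affects only $W$. An even upper row is zero in $U$, because $U$ has entries $0,\pm1$. So
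we may first declare it a lower row and drop its entries from $p$ and $q$.

For (iii), the pivot lies in $W$ or in $U$, because the entries of $V$ are even. A pivot in $W$ fixes the left columns,
and it changes $V$ at most by adding an integral multiple of one column to the other. A pivot in $U$ fixes the lower
rows. Perform the same pivot in $(U\ \ p\ \ q\ \ p+q)$, which stays TU. The vectors $p$, $q$, $p+q$ and the columns of
$V$ are all transformed by the same linear map, so the linear relations among them persist.
\end{proof}

\begin{proposition}\label{prop:nominor}
Neither $A_3$ nor $A_4$ is a minor of $A_6$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:network}, $A_6$ is tame, with no lower rows. By Lemma~\ref{lem:tame}, it is enough to show that $A_4$
and $A_3$ are not tame.

Suppose that $A_4$ is tame. Each of its rows has three nonzero entries, so there are no lower rows. The last three
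columns are not even, so they belong to $U$. But their determinant is $-2$.

Suppose that $A_3$ is tame. Its last two columns contain a $2$, so they are the two right columns. The first column is
then a left column without zeros, so there are no lower rows and $U=(1,1,1)^\top$. The columns of $V$ span the plane
$\{y:y_2=y_1+y_3\}$, so $p,q$ is a basis of this plane, and $p$, $q$, $p+q$ are pairwise nonparallel. Up to sign, the
plane contains only three nonzero vectors with entries $0,\pm1$:
\[
(1,1,0)^\top,\qquad(0,1,1)^\top,\qquad(1,0,-1)^\top.
\]
Hence one of $p$, $q$, $p+q$ is $\pm(1,0,-1)^\top$. Together with $U$, it has determinant $\pm2$ in rows 1 and 3, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:false}]
Propositions~\ref{prop:THM}, \ref{prop:notEJ} and~\ref{prop:nominor} together give the theorem, which makes $A_6$ a
counterexample to Conjecture~\ref{conj:GS}.
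\end{proof}

\section{Minimality}\label{sec:minimal}

We turn to Theorem~\ref{thm:minimal}. Section~\ref{sec:subspaces} transfers the EJ property to digraphs,
Section~\ref{sec:classes} restates \ref{E1} and \ref{E2} for them, and Section~\ref{sec:proofmin} completes the proof.

\subsection{Subspaces and potentials}\label{sec:subspaces}

Say that a rational subspace $L\subseteq\R^k$ has the EJ property if $P'=P_I$ for every polytope
$P=\{\xi\in L:l\le\xi\le u\}$ with $l,u$ integral. The linear forms on $L$ given by integral vectors are exactly those
that take integer values on $L\cap\Z^k$, because this lattice is a direct summand of $\Z^k$. So a linear bijection
between rational subspaces that matches their integral points respects both Chv\'atal closures and integer hulls.

In particular, an integral matrix $X$ with $n$ columns has the EJ property exactly when
$L(X):=\{(x,Xx):x\in\R^n\}$ does. Likewise, the EJ property of a subspace is unaffected by permuting or negating
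coordinates, and by dropping a coordinate that is identically zero or repeats another one up to sign.

Let $H$ be a digraph in which some arcs are declared \emph{light}, to use the term of~\cite{DP26}. Put $\sigma_e:=2$ for
light arcs and $\sigma_e:=1$ for the others. Let $L(H)$ be the space of vectors $\xi$, indexed by the arcs, for which
there is a real \emph{potential} $\pi$ on the vertices with
\[
\sigma_e\xi_e=\pi_{v'}-\pi_v\qquad\text{for every arc }e=vv'.
\]
We say that $H$ has the EJ property if $L(H)$ does. For an arc $g$, the space $L(H-g)$ arises from $L(H)$ by dropping the
coordinate $\xi_g$, and $L(H/g)$ arises by imposing $\xi_g=0$ and then dropping it. Since we may take $l_g=u_g=0$,
\emph{contraction preserves the EJ property}.

Let the light arcs of $G$ be $t_1s_1$, $t_2s_2$ and $s_3t_3$, and put $G_6:=G/s_3t_3$. The potential differences on the
spanning tree of $G$ are arbitrary, and multiplying them by $N$ gives those on the other arcs. Setting the difference on
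$s_3t_3$ to zero, we obtain
\begin{equation}\label{eq:L}
L(G_6)=L(A_6).
\end{equation}

\subsection{Two classes of digraphs with the EJ property}\label{sec:classes}

Part (b) of the next lemma corresponds to~\cite[Lemma~5.5]{DP26}.

\begin{lemma}\label{lem:classes}
A connected loopless digraph $H$ has the EJ property in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $H$ has a plane drawing in which all light arcs lie on the boundary of one face;
\item some vertex $o$ is an end of every light arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Make this face the outer face. The numbers $\sigma_e\xi_e$ are potential differences if and only if their signed sum
around each bounded face is zero. Write these equations as $B\xi=0$. Every arc has two sides, and a light arc has at
most one side in a bounded face. So the absolute values in each column of $B$ sum to at most $2$, and \ref{E1} applies to
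the polytopes $P(B;0,0,l,u)$.

(b) Let $Y$ be the set of ends of light arcs other than $o$. Normalize $\pi_o=0$, and put $y_v:=\pi_v/2$ for $v\in Y$ and
$y_v:=\pi_v$ otherwise. As $H$ is connected, $y\mapsto\xi$ is a linear bijection from $\{y:y_o=0\}$ to $L(H)$. The light
coordinates of $\xi$ are the numbers $\pm y_v$ with $v\in Y$. The others form the vector $My$, where $M$ is the
arc--vertex incidence matrix of the non-light arcs with the columns in $Y$ doubled. Thus $\xi$ is integral if $y$ is.
Conversely, if $\xi$ is integral, then so are $\pi$ and the $y_v$ with $v\in Y$, and hence so is $y$. Integral bounds on
$\xi$ therefore define, in the variables $y$, a polytope $P(M;b,c,l,u)$ with $l_o=u_o=0$, where any missing bounds are
chosen to be redundant. Now \ref{E2} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimal}}\label{sec:proofmin}

\begin{proposition}\label{prop:minimal}
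For each arc $g$ of $G_6$, both $G_6-g$ and $G_6/g$ have the EJ property.
\end{proposition}

\begin{proof}
Since $G$ and $G_6$ are simple and bridgeless, deleting or contracting one arc leaves them connected and loopless.

\emph{Case 1: $g$ is light.} One light arc remains, and Lemma~\ref{lem:classes}(b) applies.

\emph{Case 2: $g=r_is_j$.} Shrinking the triangle of $G$ to a vertex $t$ gives $K_{3,3}$. After $g$ is deleted or
contracted, this graph is planar and $t$ still has degree $3$. In a plane drawing, any two of the three arcs at $t$ lie
on a common face. Expand $t$ back to a small triangle and contract $s_3t_3$. The arcs $t_1s_1$ and $t_2s_2$ still lie on
a common face, so Lemma~\ref{lem:classes}(a) applies.

\emph{Case 3: $g$ joins $t_i$ and $t_j$.} Let $t_k$ be the third vertex of the triangle. In $G-g$, the only neighbors of
$t_i$ are $s_i$ and $t_k$. As in~\cite[Lemma~5.4]{DP26}, replacing $\pi_{t_i}$ by $\pi_{s_i}+\pi_{t_k}-\pi_{t_i}$
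exchanges the potential differences on the two arcs at $t_i$, up to sign. So changing which of these two arcs is light
only permutes and negates coordinates of $L(G-g)$. Make this change at $t_i$ and at $t_j$. All three light arcs now meet
at $t_k$. By Lemma~\ref{lem:classes}(b), $G-g$ has the EJ property, and so does its contraction $G_6-g$.

In $G_6/g$, the other two arcs $g',g''$ of the triangle are parallel, so their coordinates agree up to sign. Dropping
$g'$ leaves $(G_6-g')/g$, which has the EJ property because $G_6-g'$ does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Take a sequence of operations from $A_6$ to a proper minor, and let $X$ be the matrix just after the first deletion.
The EJ property passes to minors, so it suffices to prove it for $X$.

The matrix $A_6$ has no even row. Permutations and negations do not create one, and neither do pivots: if
$(\alpha_i\ \ D_i-\alpha_i\beta)$ is even, then so is $(\alpha_i\ \ D_i)$. Hence these are the only operations before the
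first deletion. Each of them merely permutes and negates coordinates of the associated subspace. For a pivot, this
follows from
\[
\begin{pmatrix}y_1\\ \bar y\end{pmatrix}=\begin{pmatrix}1&\beta\\ \alpha&D\end{pmatrix}\begin{pmatrix}x_1\\ \bar x\end{pmatrix}
\quad\Longleftrightarrow\quad
\begin{pmatrix}-x_1\\ \bar y\end{pmatrix}=\begin{pmatrix}-1&\beta\\ \alpha&D-\alpha\beta\end{pmatrix}\begin{pmatrix}y_1\\ \bar x\end{pmatrix}.
\]
Deleting a row drops a coordinate, and deleting a column sets a coordinate to zero and drops it. By~\eqref{eq:L}, $L(X)$
is therefore $L(G_6-g)$ or $L(G_6/g)$ for some arc $g$, up to the order and signs of the coordinates.
Proposition~\ref{prop:minimal} finishes the proof.
\end{proof}

\section{Further examples and open questions}\label{sec:remarks}

Lemma~\ref{lem:third} also accounts for the two older obstructions, again inside the unit cube. For $A_3$, take
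$b=(1,2,1)^\top$ and $c=(2,4,2)^\top$. Every integral point has $x_1=0$, while $\frac13(1,2,2)^\top$ lies in $P'$. For
$A_4$, take $b=(1,1,1)^\top$ and $c=(2,2,2)^\top$. Every integral point has $2x_1+x_2+x_3+x_4\ge2$, while
$\frac13(1,1,1,1)^\top$ lies in $P'$.

Del Pia~\cite[Section~6]{DP26} announces two more counterexamples, which we do not treat here, and asks whether the list
of minimal obstructions is finite. Whatever the answer, the three examples above suggest a common type of certificate.

\begin{question}
Does every THM matrix without the EJ property have a minor for which Lemma~\ref{lem:third} yields a point of
$P'\setminus P_I$?
\end{question}

\end{document}
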